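\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cK}{\mathfrak{K}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gn}[1]{\Vert #1\Vert_\gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Traceability of classical multidimensional scaling]{Traceability of Classical Multidimensional Scaling on Three-Manifolds and Symmetric Spaces}
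\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator of classical Multidimensional Scaling (cMDS) is known to be trace class for round spheres and their products, and not to be trace class for real projective spaces of odd dimension at least three. We decide this question completely for two classes of closed Riemannian manifolds.
\newline For an arbitrary smooth metric in dimension three, the operator is trace class if and only if the regular part of the cut locus has zero rotational curvature. This criterion fails in every higher dimension.
\newline For a compact symmetric space of any dimension, the operator is trace class if and only if the space is a Riemannian product of round spheres, flat tori and symmetric quotients of $\Sp^2\times\R^k$. In both classes, traceability for the volume measure implies traceability for every probability measure.
\end{abstract}

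\maketitle
\tableofcontents

\section{Introduction}

Many data sets come as a table of pairwise distances rather than as a list of coordinates. Classical Multidimensional Scaling (cMDS) produces coordinates from such a table: it centers the matrix of squared distances, diagonalizes it, and keeps the directions with positive eigenvalue. When the points are sampled from a Riemannian manifold and the distances are geodesic, the large sample behavior of the method is governed by an integral operator on the manifold, the \emph{cMDS operator} \cite{ABK,KST,LM}.

This operator is always Hilbert--Schmidt. When it is also trace class, the cMDS coordinates are square summable almost everywhere and the distance can be recovered from the spectral data \cite{KST,LM}. A manifold whose geodesic distance and normalized volume have this property is called \emph{traceable}. The basic positive result is due to Lim and M\'emoli \cite[\S4, \S5]{LM} and, independently, to Kroshnin, Stepanov and Trevisan \cite{KST}:

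\begin{quote}
\textit{Round spheres of every dimension are traceable, and so are their Riemannian products, among them the tori $(\Sp^1)^N$.}
\end{quote}

Ma and Stepanov \cite{MS} then proved that $\mathbb{RP}^n$ is not traceable for odd $n\geq 3$. In response, Lim and M\'emoli posed the challenge of finding geometric conditions, as general as possible, that ensure traceability \cite[\S3.3]{LM}.

\subsection*{Contributions}
We give necessary and sufficient conditions in two settings.

The first is dimension three, where the example $\mathbb{RP}^3$ lives. Suppose that $x$ and $y$ are joined by exactly two minimizing geodesics, along neither of which they are conjugate, and let $\xi_1,\xi_2\in T_xM$ be the initial velocities. Theorem \ref{thm:three} says the following.

\begin{quote}
\textit{A closed Riemannian three-manifold is traceable if and only if, for every $x$, the lines $\R(\xi_1-\xi_2)$ obtained as $y$ varies form a null set in the projective plane of $T_xM$.}
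\end{quote}

No genericity or analyticity is assumed, and nothing is required at the other cut points. Whenever the condition holds, the eigenvalues decay faster than $1/k$ by a fixed power.

The second setting is that of compact symmetric spaces, which contains all the examples quoted above. Theorem \ref{thm:sym} completes the list.

\begin{quote}
\textit{A compact symmetric space is traceable if and only if it is a Riemannian product of round spheres, flat tori and spaces $(\Sp^2\times\R^k)/\Gamma$ with $\Gamma\subset\{\pm1\}\times\R^k$.}
\end{quote}

In particular, the products of spheres found in \cite{KST,LM} are the only simply connected ones. The spaces in the list are also exactly the compact symmetric spaces that cMDS maps into $\ell^2$, and it embeds each of them topologically (Corollary \ref{cor:embed}).

In both settings the necessity comes from one obstruction, valid in every dimension (Theorem \ref{thm:obs}). We do not obtain a criterion for arbitrary metrics in dimension four or more. The three-dimensional criterion is false in each of those dimensions (Remark \ref{rem:sharp}).

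\subsection*{Organization}
In \S\ref{sec:prelim} we introduce the cMDS operator, a norm that dominates its trace norm, and the rotational rank.

In \S\ref{sec:obs} we prove the obstruction.

In \S\ref{sec:three} we treat three-manifolds, and in \S\ref{sec:sym} symmetric spaces.

In \S\ref{sec:disc} we compare with earlier work and list open questions. Appendix \ref{app} contains the proofs of four lemmas.

\section{cMDS on closed Riemannian manifolds}\label{sec:prelim}

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n$, with geodesic distance $d$. We write $c:=d^2/2$ and identify vectors with covectors through the metric.

\subsection{The cMDS operator}
Let $\mu$ be a Borel probability measure on $M$. Let $\cC_\mu$ be the operator on $L^2(\mu)$ with kernel $c$, and let $P$ be the projection onto the functions of mean zero. The \emph{cMDS operator} is
$$\cK_\mu:=-P\,\cC_\mu P .$$
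We list its nonzero eigenvalues $\lambda_k$ by decreasing modulus, with orthonormal eigenfunctions $u_k$. The \emph{cMDS map} is $\Phi(x):=(\lambda_k^{1/2}u_k(x))_{\lambda_k>0}$.

We say that $M$ is \emph{traceable} if $\cK_\mu$ is trace class for the normalized volume $\mu$. Since $\cK_\mu+\cC_\mu$ has rank at most two, we may work with $\cC_\mu$ instead.

\subsection{The factorization norm}

\begin{definition}
For a function $F:X\times Y\to\mathbb C$, let $\gn{F}$ be the infimum of all $B>0$ with the following property. For all finite $X'\subset X$ and $Y'\subset Y$, there are vectors $a_x,b_y$ of norm at most $B^{1/2}$ in a Hilbert space such that $F(x,y)=\langle a_x,b_y\rangle$ on $X'\times Y'$.
\end{definition}

This is the Schur multiplier norm; see \cite[Chapter 5]{Pisier}. Direct sums and tensor products show that it is a norm and that $\gn{FG}\leq\gn F\gn G$. It does not increase under substitutions $x=x(x')$, $y=y(y')$. It is unchanged when $F$ is extended by zero to a larger product, or multiplied by a unimodular function of one variable. Since it is computed on finite sets, the triangle inequality applies to pointwise convergent series and integrals.

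\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item If $F$ is continuous on $M\times M$, then for every probability measure $\mu$ the operator with kernel $F$ on $L^2(\mu)$ has trace norm at most $\gn F$.
\item If $F$ is defined on $X\times\R^m$ with $m\leq3$, and is $C^2$ in $y$, then for every $h>0$
$$\gn F\leq C h^{-m/2}\sup_{x}\sum_{|\alpha|\leq2}h^{|\alpha|}\Vert\partial_y^\alpha F(x,\cdot)\Vert_{L^2}.$$
\item On $[-1,1]\times[-1,1]$ one has $\gn{e^{i\lambda uv}}\leq C(1+|\lambda|)^{1/2}$ for all $\lambda\in\R$.
\item Let $F=\sum_kF_k$, where $F_k$ vanishes outside $X_k\times Y_k$. If each point lies in at most $N$ of the $X_k$ and in at most $N$ of the $Y_k$, then $\gn F\leq N\sup_k\gn{F_k}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{Midpoints and the regular cut locus}\label{sec:mid}
For $x,y,z\in M$ put
$$E(x,y,z):=d(x,z)^2+d(z,y)^2,\qquad e(x,y,z):=E(x,y,z)-c(x,y).$$
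With $a=d(x,z)$ and $b=d(z,y)$ we have
\begin{equation}\label{eq:excess}
2e=(a-b)^2+\big((a+b)^2-d(x,y)^2\big).
\end{equation}
So $e\geq0$. The zeros of $e(x,y,\cdot)$ are the midpoints of the minimizing geodesics from $x$ to $y$, one for each geodesic.

A midpoint lies outside the cut loci of $x$ and $y$. By compactness there is $\bar e>0$ such that both summands of $E$ are smooth near $\{e\leq\bar e\}$. There we have $\partial_xE=-2\exp_x^{-1}z$ and $\partial_yE=-2\exp_y^{-1}z$.

Since $c=\min_zE$, the function $c$ is Lipschitz and semiconcave in charts. Each midpoint gives a supergradient $(\partial_xE,\partial_yE)$ of $c$, and distinct midpoints give distinct supergradients. The Hessian $\partial_z^2E$ at a midpoint is positive definite exactly when $x$ and $y$ are not conjugate along the corresponding geodesic \cite[\S16]{Milnor}.

\begin{definition}
The \emph{regular cut locus} $\Sigma\subset M\times M$ is the set of pairs that are joined by exactly two minimizing geodesics and are conjugate along neither.
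\end{definition}

Near a point of $\Sigma$, the implicit function theorem gives $c=\min(f_1,f_2)$ with $f_1,f_2$ smooth, and $\Sigma$ is the zero set of $\phi:=f_1-f_2$. On $\Sigma$ we have $\phi_x=\xi_2-\xi_1\neq0$, where $\xi_1,\xi_2$ are the initial velocities of the two geodesics, parametrized on $[0,1]$. Likewise $\phi_y\neq0$. Thus $\Sigma$ is a smooth hypersurface, possibly empty.

\subsection{The rotational rank}

\begin{definition}\label{def:rank}
Let $S\subset M\times M$ be a submanifold of codimension $m\geq1$ whose two projections to $M$ are submersions. Locally $S=\{\phi=0\}$, where $\phi$ takes values in $\R^m$ and both $\phi_x$ and $\phi_y$ have rank $m$. The \emph{rotational rank} $r$ of $S$ at the conormal vector $\theta\cdot d\phi$, $\theta\in\R^m\setminus\{0\}$, is the rank of the bilinear form $\partial_x\partial_y(\theta\cdot\phi)$ on $\ker\phi_x\times\ker\phi_y$.
\end{definition}

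Consider the projection $(x,y,\theta)\mapsto(x,\theta\cdot\phi_x)$ from the conormal bundle $N^*S$ to $T^*M$. The kernel of its differential is identified with the set of $\dot y\in\ker\phi_y$ that are null for the form above. It has dimension $n-m-r$. The same holds with $x$ and $y$ exchanged, so
\begin{equation}\label{eq:rank}
\text{both projections }N^*S\to T^*M\text{ have rank }n+m+r .
\end{equation}
In particular $r$ does not depend on the choice of $\phi$.

For a hypersurface, $r$ depends only on the point $(x,y)$. It equals $n-1$ exactly where the \emph{rotational curvature}
$$\det\begin{pmatrix}0&\phi_y\\ \phi_x&\phi_{xy}\end{pmatrix}$$
of Phong and Stein \cite{PhS} is nonzero.

\section{An obstruction to traceability}\label{sec:obs}

\begin{theorem}\label{thm:obs}
Let $S\subset M\times M$ be as in Definition \ref{def:rank}, and suppose that every pair in $S$ is joined by at least two minimizing geodesics. If at some point of $S$ one has $r\geq2$ for all nonzero conormal vectors, then $M$ is not traceable.
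\end{theorem}

The idea is that the averages of a trace class kernel over translates of a sufficiently curved $S$ vary differentiably, whereas those of $c$ have a corner. We need the following classical estimate.

\begin{theorem}[{H\"ormander \cite[Theorem 4.3.2]{Hor}}]\label{thm:hor}
Let $S=\{\phi=0\}$ be as in Definition \ref{def:rank}, with $r\geq r_0$ at all nonzero conormal vectors. Let $b(x,y,\theta)$ vanish for $(x,y)$ outside a fixed compact subset of the domain of $\phi$, and satisfy
$$|\partial_{x,y}^\beta\partial_\theta^\alpha b|\leq C_{\alpha\beta}(1+|\theta|)^{r_0/2-|\alpha|}.$$
Then the operator with kernel $\int e^{i\theta\cdot\phi(x,y)}b(x,y,\theta)\,d\theta$ is bounded on $L^2$, with a bound that depends on $b$ only through the constants $C_{\alpha\beta}$.
\end{theorem}

H\"ormander's formulation concerns a canonical relation that submerses onto both base manifolds and whose projections to the cotangent bundles have rank at least $n+k$. It gives local $L^2$ boundedness for operators of order at most $(k-n)/2$. Here $k=m+r_0$ by \eqref{eq:rank}, and the order is $(r_0+m-n)/2$. The uniformity in $b$ follows from the closed graph theorem.

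\begin{proof}[Proof of Theorem \ref{thm:obs}]
Rank is lower semicontinuous, so after shrinking $S$ we have $r\geq2$ at all nonzero conormal vectors. Choose coordinates $(\sigma,\tau)$ near a point of $S$, with $\tau=\phi\in\R^m$. Let $a\geq0$ be smooth, compactly supported in this chart, and not identically zero on $S$. Let $g\in C_c^\infty(\R^m)$ satisfy $g\geq0$ and $g(0)>0$. For $0<t\leq1$ define
$$T_t(x,y):=a\,t^{-m-1}(\Delta g)(\phi/t)=-(2\pi)^{-m}\int e^{i\theta\cdot\phi}\,a\,t|\theta|^2\,\widehat g(t\theta)\,d\theta .$$
These amplitudes are symbols of order one, uniformly in $t$. By Theorem \ref{thm:hor} with $r_0=2$, the operators $T_t$ are uniformly bounded on $L^2(M)$.

Let $J(\sigma,\tau)$ be $a$ times the density of the normalized volume of $M\times M$. For every continuous $F$,
\begin{equation}\label{eq:test}
\iint FT_t=t^{-1}\iint (JF)(\sigma,t\tau)\,\Delta g(\tau)\,d\tau\,d\sigma .
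\end{equation}
Since $\Delta g$ annihilates affine functions, this is $O(t)$ for smooth $F$. Hence $T_t\to0$ in the weak operator topology. If $M$ were traceable, expanding $c$ in eigenfunctions and using dominated convergence would give $\iint cT_t\to0$.

We now compute this limit directly. By semiconcavity,
$$L_\sigma(\tau):=\lim_{t\downarrow0}\frac{c(\sigma,t\tau)-c(\sigma,0)}{t}$$
exists and is concave and positively homogeneous in $\tau$. Since $c$ is Lipschitz, \eqref{eq:test} gives
$$\lim_{t\downarrow0}\iint cT_t=\int J(\sigma,0)\Big(\int L_\sigma\,\Delta g\,d\tau\Big)d\sigma .$$
The inner integral is the integral of $g$ against the nonpositive measure $\Delta L_\sigma$. It vanishes only if $L_\sigma$ is harmonic near $0$, hence smooth there, hence linear.

For almost every $\sigma$, the function $c(\cdot,0)$ is differentiable at $\sigma$. The two distinct supergradients of $c$ at $(\sigma,0)$ then have the same $\sigma$-component. Their $\tau$-components are therefore distinct linear majorants of $L_\sigma$, so $L_\sigma$ is not linear. The limit is strictly negative, and $M$ is not traceable.
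\end{proof}

\section{Traceability of cMDS on three-manifolds}\label{sec:three}

\begin{theorem}\label{thm:three}
For a closed Riemannian three-manifold $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is traceable.
\item The rotational curvature of $\Sigma$ vanishes identically; that is, $r\leq1$ on $\Sigma$.
\item For every $x\in M$, the lines $\R(\xi_1-\xi_2)$ associated with the pairs $(x,y)\in\Sigma$ form a null set in the projective plane of $T_xM$.
\item $\gn{d^2}<\infty$.
\end{enumerate}
If they hold, then $|\lambda_k|\leq Ck^{-1-\varepsilon}$ for every probability measure $\mu$ on $M$. Here $\varepsilon>0$ is an absolute constant and $C$ depends only on $M$.
\end{theorem}

\begin{example}
If $\Sigma$ is nonempty, then the cut locus of some point contains a surface. So a three-manifold all of whose cut loci have Hausdorff dimension less than two is traceable. This applies to the Berger spheres with long fibers, that is, to left invariant metrics on $SU(2)$ with eigenvalues $I_1=I_2<I_3$. Their cut loci are segments by \cite{PS}.
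\end{example}

\begin{example}
Let $M=\R^3/\Gamma$ be flat, with holonomy group generated by one reflection. Locally $\Sigma$ is given by $|x-y|^2-|x-Ay-b|^2=0$, where $A$ belongs to the holonomy group. The mixed Hessian is $2(A-I)$, which has rank at most one. So $M$ is traceable.
\end{example}

\begin{remark}[overview of the proof]
The main implication is (2)$\Rightarrow$(4). Semiconcavity shows that each dyadic frequency block of $c$ has bounded norm, which just fails to be summable. To gain a power of the scale, we cut $M\times M$ into small cubes of three types.
\begin{itemize}
\item On cubes of the first type, the gradient of $c$ barely oscillates.
\item On cubes of the second type, the cut locus is a quantitatively regular hypersurface, and condition (2) applies.
\item On the remaining cubes, the approximate supergradients of $c$ span a triangle of definite area. This forces such cubes to be rare.
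\end{itemize}
\end{remark}

\subsection{Three types of cubes}
Fix coordinate balls $U,V\subset\R^3$, each relatively compact in a chart of $M$, and fix $\chi\in C_c^\infty(U\times V)$. All cubes and balls below are small and lie near the support of $\chi$. Constants $C$ may depend on $M$, the charts and $\chi$. Write $p(x,y,z):=\partial_yE(x,y,z)$ in these coordinates.

\begin{lemma}\label{lem:basic}
Suppose that $e(x,y,z)\leq\bar e$ and $e(x,y,z')\leq\bar e$.
\begin{enumerate}
\item $C^{-1}d(z,z')\leq|p(x,y,z)-p(x,y,z')|\leq C\,d(z,z')$. The same holds for $\partial_xE$.
\item The Riemannian length of $p(x,y,z)$ differs from $d(x,y)$ by at most $C\,e(x,y,z)^{1/2}$.
\item There is a constant $A$ such that, for all $y'\in V$,
$$c(x,y')\leq c(x,y)+e(x,y,z)+p(x,y,z)\cdot(y'-y)+A|y'-y|^2 .$$
\end{enumerate}
Moreover, the distributional Hessian of $c(x,\cdot)$ is a measure. Its total variation $\nu_x$ satisfies $\nu_x(B(y,R))\leq CR^2$ for small $R$, uniformly in $x$.
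\end{lemma}

\begin{proof}
Item (1) holds because $p$ is smooth near $\{e\leq\bar e\}$ and $z=\exp_y(-p/2)$. For (2), the length of $p$ is $2d(z,y)$, and we apply \eqref{eq:excess}. For (3), we use $c(x,y')\leq E(x,y',z)$. Taylor's formula gives the bound when $y'$ is near $y$, and the Lipschitz property gives it otherwise.

Taking for $z$ a midpoint in (3) shows that $c(x,\cdot)-A|\cdot|^2$ is concave. So $2AI-\partial_y^2c$ is a nonnegative matrix-valued measure. Test its trace against a cutoff at scale $R$ and integrate by parts once. Since $c$ is Lipschitz, the result is $O(R^2)$.
\end{proof}

Let $s>0$ be small, and put
$$\rho:=s^{1/3},\qquad \delta:=s^{1/18}.$$
Consider the cubes $Q$ of a grid of side $s$ in $\R^3\times\R^3$ that lie near the support of $\chi$. We write $aQ$ for the concentric cube of side $as$.

\begin{lemma}\label{lem:types}
For $s$ small enough, every cube $Q$ has one of the following properties.
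\begin{enumerate}
\item[(I)] The values of $\partial_yc$ on $3Q$, where it exists, lie in a set of diameter at most $C\delta$.
\item[(II)] On $3Q$ one has $c=\min(f_1,f_2)$, where $f_1,f_2$ are smooth and $\Vert f_i\Vert_{C^k}\leq C_ks^{-k}$. The zeros of $\phi:=f_1-f_2$ belong to $\Sigma$. There are unit vectors $u,v\in\R^3$ with $\phi_x\cdot u\geq s$ and $\phi_y\cdot v\geq s$ on $3Q$.
\item[(III)] For every $(x,y)\in3Q$ there are $z_1,z_2,z_3$ with $e(x,y,z_i)\leq C_1s$ such that the triangle with vertices $p(x,y,z_i)$ has area at least $\rho\delta^2/C$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. We assign to each cube one type that it has. The next lemma is a quantitative form of the fact that a convex function has few points with a large subdifferential; compare \cite{AAC}.

\begin{lemma}\label{lem:rare}
For $x\in U$, let $Y_x$ be the set of $y$ such that $(x,y)\in3Q$ for some cube $Q$ of type (III). Then $\nu_x(Y_x)\leq C\delta$.
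\end{lemma}

\begin{proof}
Put $\sigma:=(C_1s)^{1/2}$. Let $y_1,\dots,y_N$ be a maximal $2\sigma$-separated subset of $Y_x$, and let $T_j$ be the triangle associated with $(x,y_j)$. By Lemma \ref{lem:basic}(3) and convexity, every $q\in T_j$ satisfies
$$c(x,y')\leq c(x,y_j)+\sigma^2+q\cdot(y'-y_j)+A|y'-y_j|^2\qquad(y'\in V).$$
Let $j\neq k$, $q\in T_j$, $q'\in T_k$ and $w:=y_k-y_j$. Adding the two inequalities for the pair $y_j,y_k$ gives $0\leq2\sigma^2+(q-q')\cdot w+2A|w|^2$. Hence
$$\big(q-q'+(2A+1)w\big)\cdot w\geq|w|^2-2\sigma^2\geq|w|^2/2 .$$
So the translated triangles $T_j-(2A+1)y_j$ are at mutual distance at least $\sigma$.

Their open $\sigma/2$-neighborhoods are therefore disjoint. They lie in a fixed bounded subset of $\R^3$, and each has volume at least $\sigma\rho\delta^2/C$. Thus $N\leq C/(\sigma\rho\delta^2)$. The balls $B(y_j,2\sigma)$ cover $Y_x$, so
\[\nu_x(Y_x)\leq CN\sigma^2\leq Cs^{1/2-1/3-1/9}=C\delta .\qedhere\]
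\end{proof}

In what follows, $X\preceq Y$ means that $X\leq Cs^{-N}Y$ for an absolute constant $N$. For each cube fix a smooth cutoff $\widetilde\chi_Q$, equal to $1$ on $2.4Q$ and supported in $2.6Q$, with derivatives of order $k$ bounded by $C_ks^{-k}$. The following lemma is the only place where the condition $r\leq 1$ is used.

\begin{lemma}\label{lem:flat}
Suppose that $r\leq1$ on $\Sigma$, and fix $\beta\in C_c^\infty(-1,1)$. For every cube $Q$ of type (II) and every $0<t\leq1$,
$$\gn{\widetilde\chi_Q\,\beta(\phi/t)}\preceq t^{-5/6}.$$
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{The proof of Theorem \ref{thm:three}}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Lemma \ref{lem:norm}(1) gives (4)$\Rightarrow$(1). Theorem \ref{thm:obs} with $S=\Sigma$ gives (1)$\Rightarrow$(2).

For fixed $x$, the map $y\mapsto\R\phi_x(x,y)$ sends the surface $\{y:(x,y)\in\Sigma\}$ to the projective plane, and its differential has rank $r$. So (2) and (3) are equivalent, by Sard's theorem and the inverse function theorem.

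Assume (2). By a partition of unity, to prove (4) it suffices to bound $\gn{\chi c}$. Let $\eta$ be smooth, even, supported in the unit ball of $\R^3$, and of integral one. Write $\eta_h:=h^{-3}\eta(\cdot/h)$ and $\psi:=\eta_{1/2}-\eta$, and define $\psi_h$ in the same way. Put $c_h:=c*\psi_h$, where all convolutions are in the variable $y$. For small $h_0$,
$$\chi c=\chi\,(c*\eta_{h_0})+\sum_{j\geq0}\chi\,c_{2^{-j}h_0}.$$
The first term has finite norm by Lemma \ref{lem:norm}(2). We will show that, for an absolute $\varepsilon_0\in(0,1)$ and all small $h$,
\begin{equation}\label{eq:goal}
\gn{\chi c_h}\leq Ch^{\varepsilon_0}.
\end{equation}
Let $s\geq10h$ be a small scale, to be chosen. Take a smooth partition of unity $\chi_Q$, supported in $2Q$, with derivatives of order $k$ bounded by $C_ks^{-k}$.

\smallskip
\noindent\emph{Cubes of types (I) and (III).} We have $h^{|\alpha|}\partial_y^\alpha c_h=c*(\partial^\alpha\psi)_h$, and each $\partial^\alpha\psi$ annihilates affine functions. Let $\omega(x,y)$ be the oscillation of $\partial_yc(x,\cdot)$ on $B(y,h)$. Subtracting suitable affine functions, and using Poincar\'e's inequality for the second bound, we get for $|\alpha|\leq2$
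$$h^{|\alpha|}|\partial^\alpha_yc_h|\leq Ch\,\omega(x,y),\qquad h^{|\alpha|}|\partial^\alpha_yc_h|\leq Ch^{-1}\nu_x(B(y,h)).$$
Multiply the two bounds and integrate over a set $Y$ with $h$-neighborhood $Y^h$. This gives
$$\int_Y h^{2|\alpha|}|\partial^\alpha_yc_h|^2\,dy\leq Ch^3\,\nu_x(Y^h)\,\sup_{y\in Y}\omega(x,y).$$

Let $\Theta$ be $\chi$ times the sum of the $\chi_Q$ over the cubes of one of the two types, and let $Y$ be the support of $\Theta(x,\cdot)$. For type (I) we have $\omega\leq C\delta$ on $Y$ and $\nu_x(Y^h)\leq C$. For type (III) we have $\omega\leq C$, and $\nu_x(Y^h)\leq C\delta$ by Lemma \ref{lem:rare}. In both cases $|\partial^\alpha\Theta|\leq Ch^{-|\alpha|}$, so Lemma \ref{lem:norm}(2) gives
$$\gn{\Theta c_h}\leq C\delta^{1/2}=Cs^{1/36}.$$

\smallskip
\noindent\emph{Cubes of type (II).} On $3Q$ we have $2c=f_1+f_2-|\phi|$. Choose $\kappa\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Put $\beta(\tau):=|\tau|(\kappa(\tau)-\kappa(2\tau))$ and $g_t(\tau):=|\tau|(1-\kappa(\tau/t))$. Both are smooth, and
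$$|\tau|=g_t(\tau)+\sum_{j\geq0}2^{-j}t\,\beta(2^j\tau/t).$$
Accordingly $\widetilde\chi_Qc=F_1+F_2$, where $F_1:=\frac12\widetilde\chi_Q\,(f_1+f_2-g_t(\phi))$.

Lemma \ref{lem:flat} gives $\gn{F_2}\preceq t^{1/6}$, and hence $\gn{F_2*\psi_h}\preceq t^{1/6}$. The function $F_1$ has $C^4$ norm $\preceq t^{-3}$. So $F_1*\psi_h$ has $C^2$ norm $\preceq h^2t^{-3}$, and Lemma \ref{lem:norm}(2), used at scale one, gives $\gn{F_1*\psi_h}\preceq h^2t^{-3}$.

Take $t=h^{1/2}$. Since $\chi_Qc_h=\chi_Q\cdot((\widetilde\chi_Qc)*\psi_h)$ and $\gn{\chi\chi_Q}\preceq1$, we obtain $\gn{\chi\chi_Qc_h}\preceq h^{1/12}$. There are $O(s^{-6})$ cubes, so the same bound holds for the sum over all cubes of type (II).

\smallskip
\noindent\emph{Conclusion.} For an absolute $N\geq1$ we have shown that
$$\gn{\chi c_h}\leq Cs^{1/36}+Cs^{-N}h^{1/12}.$$
The choice $s=h^{1/(24N)}$ proves \eqref{eq:goal}, and with it (4).

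It remains to bound the eigenvalues. By \eqref{eq:goal}, $\gn{\chi c-\chi(c*\eta_h)}\leq Ch^{\varepsilon_0}$. Expand $\chi(c*\eta_h)$ in a Fourier series in $y$, on a cube containing $V$. Each term is a kernel of rank one, and the term of frequency $\zeta$ is bounded by $C(h|\zeta|)^{-8}$. The terms with $|\zeta|>h^{-2}$ therefore have total trace norm $O(h^2)$. So for every $\mu$, the operator $\cK_\mu$ is within $Ch^{\varepsilon_0}$, in trace norm, of an operator of rank $O(h^{-6})$. This gives $k|\lambda_{2k}|\leq\sum_{j>k}|\lambda_j|\leq Ck^{-\varepsilon_0/6}$.
\end{proof}

\section{Traceability of cMDS on compact symmetric spaces}\label{sec:sym}

\begin{theorem}\label{thm:sym}
For a compact connected Riemannian symmetric space $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is traceable.
\item $M$ is a Riemannian product of finitely many spaces of the following kinds:
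\begin{enumerate}
\item[(a)] round spheres, of any dimension and radius;
\item[(b)] flat tori $\R^k/\Lambda$, for any lattice $\Lambda$;
\item[(c)] quotients $(\Sp^2\times\R^k)/\Gamma$ with $k\geq0$. Here $\Sp^2$ is round of any radius, and $\Gamma$ is a discrete cocompact subgroup of $\{\pm1\}\times\R^k$, acting by the antipodal map and by translations.
\end{enumerate}
\item $\gn{d^2}<\infty$.
\end{enumerate}
In this case $\cK_\mu$ is trace class for every probability measure $\mu$ on $M$.
\end{theorem}

\begin{example}
The space $\mathbb{RP}^n$ is traceable exactly when $n\leq2$. The spaces $\mathbb{CP}^q$ and $\mathbb{HP}^q$ with $q\geq2$ are not traceable, and neither is the Cayley plane. A compact connected Lie group with a bi-invariant metric is traceable exactly when it is isometric to a product of a flat torus and round three-spheres. For the diagonal antipodal action, $(\Sp^2\times\Sp^1)/\{\pm1\}$ is traceable, while $(\Sp^3\times\Sp^1)/\{\pm1\}$ and $(\Sp^2\times\Sp^2)/\{\pm1\}$ are not.
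\end{example}

\begin{remark}\label{rem:sharp}
The condition $r\leq1$ on $\Sigma$ is necessary for traceability in every dimension, by Theorem \ref{thm:obs}. It is not sufficient in any dimension $n\geq4$. Indeed, $\mathbb{CP}^2$ has $\Sigma=\emptyset$, and $\mathbb{CP}^2\times(\Sp^1)^{n-4}$ has $r=0$ on $\Sigma$. None of these spaces is traceable.
\end{remark}

\begin{corollary}\label{cor:embed}
Let $M$ be a compact connected symmetric space with its normalized volume. If $M$ is not in the list of Theorem \ref{thm:sym}, then $\Phi(x)\notin\ell^2$ for every $x$. If it is in the list, then $\Phi:M\to\ell^2$ is a topological embedding, and $\Vert\Phi(x)-\Phi(y)\Vert\geq d(x,y)$ for all $x,y$.
\end{corollary}

\begin{proof}
The eigenspaces are invariant under isometries. So $\sum_{\lambda_k=\lambda}u_k(x)^2$ is constant, and equal to the multiplicity of $\lambda$. Hence $\Vert\Phi(x)\Vert^2=\sum_{\lambda_k>0}\lambda_k$ for all $x$.

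Suppose that this sum is finite. Then the series for $\Phi$ converges uniformly, so $\Phi$ is continuous. Let $K$ be the kernel of $\cK_\mu$. The kernel $K^-(x,y):=\langle\Phi(x),\Phi(y)\rangle-K(x,y)$ is continuous and positive semi-definite, so it is trace class by Mercer's theorem. Thus $M$ is traceable, and
$$\Vert\Phi(x)-\Phi(y)\Vert^2-d(x,y)^2=K^-(x,x)+K^-(y,y)-2K^-(x,y)\geq0 .$$
Both assertions now follow from Theorem \ref{thm:sym}.
\end{proof}

\subsection{Relevant vectors of a lattice}
Let $\Lambda$ be a lattice in a Euclidean space. A nonzero $v\in\Lambda$ is \emph{relevant}, in the sense of Voronoi, if it is not a sum $x+y$ of nonzero lattice vectors with $\langle x,y\rangle\geq0$. Equivalently, $0$ and $v$ are the only lattice points nearest to $v/2$. By induction on the norm, the relevant vectors generate $\Lambda$.

The following lemma will turn a condition on relevant vectors into a product decomposition. It is a variant of Magazinov's theorem that a lattice whose relevant vectors lie in two hyperplanes is reducible \cite[\S1.4]{Mag}. We give a direct proof.

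\begin{lemma}\label{lem:split}
Let $\Lambda'$ be a subgroup of $\Lambda$, and let $A$ be the set of relevant vectors outside $\Lambda'$. Then
$$\Lambda=\Z A\oplus(\Lambda\cap A^\perp)\qquad\text{and}\qquad\Lambda\cap A^\perp\subset\Lambda' .$$
\end{lemma}

\begin{proof}
Put $\Lambda'':=\Z A\oplus(\Lambda\cap A^\perp)$. Every relevant vector outside $\Lambda''$ lies in $\Lambda'$. Suppose that $\Lambda''\neq\Lambda$, and let $b$ be a shortest vector of $\Lambda\setminus\Lambda''$. Since $b\notin A^\perp$ and $A=-A$, there is $u\in A$ with $\langle b,u\rangle>0$. Put
$$\kappa(x):=|x|^2-\langle x,u\rangle=|x-u/2|^2-|u/2|^2 .$$
Since $u$ is relevant, $\kappa>0$ on $\Lambda\setminus\{0,u\}$. Let $p$ minimize $\kappa$ on $\Lambda\setminus\Lambda''$. Then $\kappa(p)\leq\kappa(b)<|b|^2$.

We claim that $p$ is relevant. Suppose that $p=x+y$, with $x,y$ nonzero lattice vectors and $\langle x,y\rangle\geq0$. We may assume that $x\notin\Lambda''$. Then
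$$\kappa(p)=\kappa(x)+\kappa(y)+2\langle x,y\rangle,\qquad\kappa(x)\geq\kappa(p),\qquad\kappa(y)\geq0 .$$
This forces $y=u$ and $\langle x,u\rangle=0$. But then $\kappa(p)=|x|^2\geq|b|^2$, a contradiction.

So $p$ is relevant, and hence $p\in\Lambda'$. The vector $u-p$ also lies outside $\Lambda''$ and has the same value of $\kappa$, so $u-p\in\Lambda'$ too. Hence $u\in\Lambda'$, which contradicts $u\in A$. Therefore $\Lambda''=\Lambda$.

By definition, each relevant vector lies in one of the two orthogonal summands. So $\Lambda\cap A^\perp$ is generated by the relevant vectors it contains. These are not in $A$, so they lie in $\Lambda'$.
\end{proof}

\subsection{The necessity of the list}
Let $G$ be the identity component of the isometry group of $M$, and let $G_o$ be the stabilizer of a point $o$. Choose a maximal abelian subspace $\fa$ of $\fp=T_oM$. We have the restricted root decomposition
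$$\fp=\fa\oplus\bigoplus_{\alpha>0}\fp_\alpha,\qquad m_\alpha:=\dim\fp_\alpha .$$
The roots are normalized so that, for $H\in\fa$, the Jacobi operator of $H$ acts on $\fp_\alpha$ as $\alpha(H)^2$. The set $\Lambda:=\{H\in\fa:\exp_oH=o\}$ is a lattice, and $\exp_o$ identifies $\fa/\Lambda$ with a maximal flat torus. We use the following known facts; for (S2)--(S4) see \cite{Helgason,Wolf}.

\begin{enumerate}
\item[(S1)] $d(o,\exp_oH)=\dist(H,\Lambda)$ for all $H\in\fa$ (Crittenden \cite{Crit}, Sakai \cite{Sakai}).
\item[(S2)] The tangent space at $H$ of the orbit $G_o\cdot H\subset\fp$ is the sum of the $\fp_\alpha$ with $\alpha(H)\neq0$. The tangent space at $\exp_oH$ of the orbit $G_o\cdot\exp_oH$ is the parallel translate of the sum of the $\fp_\alpha$ with $\alpha(H)\notin\pi\Z$. Parallel translation along a geodesic is induced by elements of $G$.
\item[(S3)] Two maximal abelian subspaces of $\fp$ that contain a subspace $\mathfrak b$ are conjugate by an element of $G_o$ fixing $\mathfrak b$ pointwise.
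\item[(S4)] $M=(\R^k\times M_1\times\dots\times M_q)/\Gamma$, where the $M_i$ are simply connected, irreducible and of compact type, and $\Gamma$ commutes with all transvections. Correspondingly $\fa=\R^k\oplus\fa_1\oplus\dots\oplus\fa_q$, and the roots of $M_i$ form an irreducible root system in $\fa_i$.
\end{enumerate}

For a relevant $v\in\Lambda$, let $W(v)$ be the set of positive roots $\alpha$ that are parallel to $v$ and satisfy $\alpha(v)\in2\pi\Z$. Define
$$r(v):=\sum_{\alpha>0,\ \alpha(v)\neq0,\ \alpha\notin W(v)}m_\alpha .$$

\begin{proposition}\label{prop:rv}
If $M$ is traceable, then $r(v)\leq1$ for every relevant $v\in\Lambda$.
\end{proposition}

\begin{proof}
In the hyperplane $\{|H|=|H-v|\}$ of $\fa$, choose a nonempty relatively open set $F$ close to $v/2$, with two properties. First, the lattice points nearest to each $H\in F$ are $0$ and $v$. Second, for $H\in F$ and $\alpha>0$, we have $\alpha(H)\in\pi\Z$ only when $\alpha\in W(v)$. The latter is possible because the roots not parallel to $v$ are nonconstant on the hyperplane. By (S1), $H$ and $H-v$ give two minimizing geodesics from $o$ to $\exp_oH$.

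Fix $H_0\in F$, and consider the map
$$G\times F\to M\times M,\qquad(g,H)\mapsto(go,\,g\exp_oH).$$
By (S2) it has constant rank $2n-m$, where $m=1+\sum_{\alpha\in W(v)}m_\alpha$. So it sends a neighborhood of $(1,H_0)$ onto a submanifold $S$ of codimension $m$. Every pair in $S$ is joined by at least two minimizing geodesics. The Killing fields, acting diagonally, are tangent to $S$. In particular both projections of $S$ are submersions.

Take a nonzero conormal vector of $S$ at $(o,\exp_oH_0)$. By (S2), its second component is the parallel translate of a nonzero vector
$$\xi\in\R v\oplus\bigoplus_{\alpha\in W(v)}\fp_\alpha .$$
This $\xi$ is orthogonal to $\mathfrak b:=\fa\cap v^\perp$ and commutes with it. So $\mathfrak b\oplus\R\xi$ is maximal abelian, and by (S3) $\xi$ is conjugate to a multiple of $v$. The orbit of the second component under $G$ and positive dilations therefore has dimension
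$$n+1+\sum_{\alpha>0,\ \alpha(v)\neq0}m_\alpha=n+m+r(v).$$

The generators of $G$ and of the dilations are tangent to $N^*S$. So the second projection $N^*S\to T^*M$ has rank at least $n+m+r(v)$. By \eqref{eq:rank}, $r\geq r(v)$ at every nonzero conormal vector over $(o,\exp_oH_0)$. Theorem \ref{thm:obs} completes the proof.
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:sym}]
Fix $i$. The relevant vectors span $\fa$, so some relevant $v$ has a nonzero component in $\fa_i$.

\smallskip
\noindent\emph{Step 1: $M_i$ has rank one.} Suppose not. Choose a root $\alpha$ of $M_i$ with $\alpha(v)\neq0$, taking it parallel to $v$ if this is possible. By irreducibility, some root $\beta$ of $M_i$ is neither parallel nor orthogonal to $\alpha$. Let $\beta'$ be the reflection of $\beta$ in $\alpha^\perp$. The roots $\alpha,\beta,\beta'$ are pairwise nonproportional.

If $\alpha$ is parallel to $v$, then $\beta$ and $\beta'$ both contribute to $r(v)$, up to sign. Otherwise $\alpha$ contributes. So does at least one of $\beta,\beta'$, because their difference is a nonzero multiple of $\alpha$. In both cases $r(v)\geq2$, contrary to Proposition \ref{prop:rv}.

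\smallskip
\noindent\emph{Step 2: $M_i$ is a sphere.} Otherwise $M_i$ is a complex, quaternionic or octonionic projective space of real dimension at least four. Its positive roots are $\alpha$ and $2\alpha$, with $m_\alpha\geq2$. The vector $w\in\fa_i$ with $\alpha(w)=\pi$ belongs to $\Lambda$. Since $r(v)\leq1$, we must have $\alpha\in W(v)$. Then $v$ is an even multiple of $w$, and so it is not relevant. This is a contradiction.

\smallskip
\noindent\emph{Step 3: the splitting.} Now each $M_i$ is a sphere of dimension $n_i\geq2$. It has one positive root $\alpha_i$, of multiplicity $n_i-1$. The vector $w_i\in\fa_i$ with $\alpha_i(w_i)=2\pi$ belongs to $\Lambda$. By (S4), $\Gamma\subset\R^k\times\{\pm1\}^q$. Hence each $\alpha_i$ takes values in $\pi\Z$ on $\Lambda$, and $\Gamma$ is the image of $\Lambda$ under
\begin{equation}\label{eq:gamma}
(t,H_1,\dots,H_q)\longmapsto\big(t,\cos\alpha_1(H_1),\dots,\cos\alpha_q(H_q)\big).
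\end{equation}

Let $A_i$ be the set of relevant vectors on which $\alpha_i$ is nonzero. A vector of $A_i\cap A_j$, with $i\neq j$, would be parallel to no root and would have $r(v)\geq2$. So the $A_i$ are disjoint; that is, $A_i\subset\R^k\oplus\fa_i$. If $n_i\geq3$ and $v\in A_i$, then $\alpha_i\in W(v)$, and hence $v=\pm w_i$.

Apply Lemma \ref{lem:split} with $\Lambda'=\Lambda\cap\ker\alpha_i$. It shows that $\Z A_i$ is an orthogonal summand of $\Lambda$ and that $\alpha_i$ vanishes on $A_i^\perp$. So the span of $A_i$ contains $\fa_i$, and it equals $E_i\oplus\fa_i$ for a subspace $E_i\subset\R^k$.

A relevant vector in $A_j$, with $j\neq i$, cannot lie in $\Z A_i$. It therefore lies in $A_i^\perp$. We obtain an orthogonal decomposition
$$\Lambda=\Lambda_0\oplus\Z A_1\oplus\dots\oplus\Z A_q,$$
where $\Lambda_0$ is a lattice in the orthogonal complement $E_0$ of $E_1\oplus\dots\oplus E_q$ in $\R^k$. Let $\Gamma_i$ be the image of $\Z A_i$ under \eqref{eq:gamma}. Then
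$$M=E_0/\Lambda_0\times\prod_{i=1}^q(M_i\times E_i)/\Gamma_i .$$
If $n_i\geq3$, then $E_i$ and $\Gamma_i$ are trivial, and the factor is of kind (a). If $n_i=2$, it is of kind (c).
\end{proof}

\subsection{The sufficiency of the list}
We need two lemmas. The proof of the first is in Appendix \ref{app}.

\begin{lemma}\label{lem:fourier}
Let $\Lambda\subset\R^N$ be a lattice. The Fourier coefficients of the periodic function $f:=\dist(\cdot,\Lambda)^2$ satisfy $\sum_\zeta(1+|\zeta|)^a|\widehat f(\zeta)|<\infty$ for every $a<1$.
\end{lemma}

\begin{lemma}\label{lem:cheb}
Let $\vartheta$ be the geodesic distance of the unit sphere $\Sp^2$. Then $\gn{\cos j\vartheta}\leq2\sqrt j$ for all integers $j\geq1$.
\end{lemma}

\begin{proof}
By the addition theorem, the Legendre polynomials satisfy $\gn{P_l(\cos\vartheta)}\leq1$. Gegenbauer's connection formula \cite[18.18.16]{DLMF}, in the Chebyshev limit, reads
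$$\cos j\vartheta=\sum_{0\leq i\leq j/2}b_i\,P_{j-2i}(\cos\vartheta),\qquad b_i=\frac{j\,(2j-4i+1)\,(j-i-1)!\,(-\frac12)_i}{2\,(\frac32)_{j-i}\;i!},$$
where $(\cdot)_i$ is the rising factorial. Thus $b_i<0$ for $i\geq1$, and $b_0=\frac12\,4^j\binom{2j}{j}^{-1}\leq\sqrt j$. Setting $\vartheta=0$ gives $\sum b_i=1$. So $\sum|b_i|=2b_0-1\leq2\sqrt j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sym}]
Lemma \ref{lem:norm}(1) gives (3)$\Rightarrow$(1) and the last assertion. It remains to prove (2)$\Rightarrow$(3). Squared distances add under Riemannian products, so we treat each kind of factor separately. By scaling we may take the spheres to have radius one.

\smallskip
\noindent(a) On a sphere, $d=\pi/2-\arcsin\langle x,y\rangle$. The Taylor coefficients of $\arcsin$ are nonnegative with sum $\pi/2$, and $\gn{\langle x,y\rangle}\leq1$. So $\gn d\leq\pi$ and $\gn{d^2}\leq\pi^2$.

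\smallskip
\noindent(b) On $\R^k/\Lambda$ we have $d(x,y)^2=f(x-y)$. So $\gn{d^2}\leq\sum|\widehat f(\zeta)|$, which is finite by Lemma \ref{lem:fourier}.

\smallskip
\noindent(c) Put $\Lambda:=\{(\vartheta,t)\in\pi\Z\times\R^k:(\cos\vartheta,t)\in\Gamma\}$. Since $\vartheta(x,-y)=\pi-\vartheta(x,y)$, the squared distance between the classes of $(x,t)$ and $(y,t')$ is $f(\vartheta(x,y),t-t')$. The function $f$ is even and $2\pi$-periodic in its first variable. Hence
$$d^2=\sum_{(j,\zeta)}\widehat f(j,\zeta)\,\cos\big(j\vartheta(x,y)\big)\,e^{i\zeta\cdot(t-t')},$$
where $j$ takes integer values. Lemmas \ref{lem:cheb} and \ref{lem:fourier} give
\[\gn{d^2}\leq2\sum_{(j,\zeta)}(1+|j|)^{1/2}|\widehat f(j,\zeta)|<\infty .\qedhere\]
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison to earlier work}
The closest results are those of Lim and M\'emoli \cite{LM}, of Kroshnin, Stepanov and Trevisan \cite{KST}, and of Ma and Stepanov \cite{MS}.

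\begin{itemize}
\item \textbf{Positive results.} The papers \cite{KST,LM} treat spheres and products by computing the spectrum. They also identify the metric that cMDS induces on the unit sphere as $\sqrt{\pi d}$. Theorem \ref{thm:sym} adds all flat tori and the spaces of kind (c), allows every measure, and shows that no other compact symmetric space is traceable. We do not compute the induced metrics of the new examples. The power series in case (a) also appears in \cite[\S5.1]{LM}.
\item \textbf{Negative results.} Ma and Stepanov treat odd-dimensional real projective spaces through their spherical expansions. That result is a special case of Theorem \ref{thm:sym}. Their paper also relates traceability to the existence of the map into $\ell^2$. The passage from uniform convergence to a topological embedding in Corollary \ref{cor:embed} follows \cite[\S4]{KST}.
\item \textbf{General conditions.} The general sufficient condition of \cite[\S4.4]{LM} asks for covering numbers of order $\varepsilon^{-a}$ with $a<2$, so among manifolds it applies only to curves. Theorem \ref{thm:three} gives an exact condition for all smooth metrics in dimension three.
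\item \textbf{Borrowed ideas.} Theorem \ref{thm:obs} rests on the principle that curvature of averaging operators forces regularity of matrix coefficients. This principle was used by V.~Lafforgue \cite{Laf} on $\Sp^2$ and has been developed for symmetric pairs by Dumas \cite{Dumas}. The estimate for polytopes in the proof of Lemma \ref{lem:fourier} is classical; see \cite{BCT}.
\end{itemize}

\subsection{Some open questions}
\begin{itemize}
\item What is the exact geometric condition for traceability in dimension four and higher? By Remark \ref{rem:sharp}, it must involve cut points outside $\Sigma$.
\item Which closed three-manifolds carry a traceable metric? In particular, does $\mathbb{RP}^3$?
\item Which closed locally symmetric spaces are traceable? We do not know whether a closed hyperbolic three-manifold can satisfy condition (2) of Theorem \ref{thm:three}.
\end{itemize}

\appendix

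\section{Relegated proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:norm}}
(1) Suppose first that $F(x,y)=\langle a(x),b(y)\rangle$ with step functions $a,b$. The operator is then a product of two Hilbert--Schmidt operators, of Hilbert--Schmidt norms at most $\sup\Vert a\Vert$ and $\sup\Vert b\Vert$. A continuous $F$ is a uniform limit of step kernels with values $F(x_i,x_j)$, whose norms are at most $\gn F$. The trace norm is lower semicontinuous under such limits.

(2) After a dilation in $y$ we may take $h=1$. For $m\leq3$, the point evaluations on the Sobolev space $H^2(\R^m)$ are represented by uniformly bounded vectors $b_y$. Take $a_x=F(x,\cdot)$.

(3) Multiply by a cutoff in $v$, and apply (2) with $m=1$ and $h=(1+|\lambda|)^{-1}$.

(4) Factor each $F_k$ with vectors that vanish for $x\notin X_k$ and for $y\notin Y_k$, and take the direct sum over $k$. \qed

\subsection{Proof of Lemma \ref{lem:types}}
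Let $(x_0,y_0)$ be the center of $Q$, and put $e_Q(z):=e(x_0,y_0,z)$. Since $e$ is Lipschitz, there is a constant $L$ with
$$|e(x,y,z)-e_Q(z)|\leq Ls\qquad\text{for all }(x,y)\in3Q,\ z\in M .$$
So all midpoints of pairs in $3Q$ lie in $Z:=\{e_Q\leq Ls\}$.

Suppose that $Z$ has diameter at most $\delta$. Wherever $\partial_yc$ exists, it equals $p(x,y,z)$ for a midpoint $z$. Since $p$ is Lipschitz on $\{e\leq\bar e\}$, property (I) holds.

From now on, let $z_1,z_2\in Z$ satisfy $d(z_1,z_2)>\delta$. Let $L_1\geq3L$ be a constant to be fixed below, and note that $s^{1/2}\ll\rho\ll\delta$ for small $s$.

\smallskip
\noindent\emph{Case 1: some $z_3$ with $e_Q(z_3)\leq L_1s$ is at distance at least $\rho$ from both $z_1$ and $z_2$.} Let $(x,y)\in3Q$. Then $e(x,y,z_i)\leq(L_1+L)s$ for $i=1,2,3$. We measure lengths and areas in $T_y^*M$ with the Riemannian metric, which changes them by bounded factors.

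By Lemma \ref{lem:basic}(2), we can move each $p(x,y,z_i)$ by $O(s^{1/2})$ onto the sphere of radius $d(x,y)$. By Lemma \ref{lem:basic}(1), the resulting triangle has all sides at least $\rho/C$, and its longest side $\ell$ is at least $\delta/C$. Its second longest side is at least $\ell/2$, and its circumradius is at most the diameter of $M$.

The area of a triangle is the product of its sides divided by four times its circumradius. So this triangle has area at least $\rho\ell^2/C$. Moving the vertices back changes the area by $O(s^{1/2}\ell)$. This is negligible, because $s^{1/2}/(\rho\ell)\leq Cs^{1/9}$. Hence (III) holds.

\smallskip
\noindent\emph{Case 2: there is no such $z_3$.} This means that
\begin{equation}\label{eq:wells}
e_Q(z)\leq L_1s\quad\Longrightarrow\quad d(z,z_1)<\rho\ \text{ or }\ d(z,z_2)<\rho .
\end{equation}
Fix $i\in\{1,2\}$, and use normal coordinates $w$ centered at $z_i$. Let $\kappa$ be the least eigenvalue of $\partial_w^2E(x_0,y_0,0)$. Choose a corresponding unit eigenvector $w_0$ with $\partial_wE(x_0,y_0,0)\cdot w_0\leq0$. Since $\rho^3=s$, Taylor's formula gives
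$$e_Q(2\rho w_0)\leq Ls+2\kappa\rho^2+C's .$$
The point $2\rho w_0$ is at distance at least $\rho$ from both $z_1$ and $z_2$. So \eqref{eq:wells} gives $\kappa\geq\frac12(L_1-L-C')\rho$.

On $3Q\times\{|w|\leq2\rho\}$, the Hessian $\partial_w^2E$ differs from its value at $(x_0,y_0,0)$ by at most $C''\rho$. The constants $C'$ and $C''$ do not depend on $L_1$. We therefore fix $L_1$ so large that $\partial_w^2E\geq\rho I$ on this set.

For $(x,y)\in3Q$, let $f_i(x,y)$ be the minimum of $E(x,y,\cdot)$ over the ball $|w|\leq2\rho$. By strict convexity it is attained at a unique point $\zeta_i(x,y)$. We have
$$e_Q(\zeta_i)\leq e(x,y,\zeta_i)+Ls\leq e(x,y,z_i)+Ls\leq3Ls .$$
By \eqref{eq:wells}, $\zeta_i$ lies within $\rho$ of $z_i$, so it is an interior minimum. By the implicit function theorem, $\zeta_i$ is smooth, and its derivatives of order $k\geq1$ are $O(\rho^{1-2k})$. Thus $f_i$ is smooth and $\Vert f_i\Vert_{C^k}\leq C_ks^{-k}$.

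Every midpoint of $(x,y)$ lies in $Z$, and hence in one of the two balls. So $c=\min(f_1,f_2)$. Where $f_1=f_2$, the midpoints are exactly $\zeta_1$ and $\zeta_2$, and both are nondegenerate. By \S\ref{sec:mid}, such a pair belongs to $\Sigma$.

Finally,
$$\phi_y=p(x,y,\zeta_1)-p(x,y,\zeta_2)=p(x_0,y_0,z_1)-p(x_0,y_0,z_2)+O(\rho).$$
By Lemma \ref{lem:basic}(1), the constant vector on the right has length at least $\delta/C$. Taking for $v$ its direction gives $\phi_y\cdot v\geq s$. The same argument applies to $\phi_x$. Hence (II) holds. \qed

\subsection{Proof of Lemma \ref{lem:flat}}
Lemma \ref{lem:norm}(2), used at scale one, gives the bound $\preceq t^{-2}$. This suffices when $t\geq s^{N_0}$, for any absolute $N_0$. So assume that $t<s^{N_0}$ with $N_0$ large, and put $\ell:=t^{1/3}$.

\smallskip
\noindent\emph{Step 1: reduction to cubes of side $\ell$.} A smooth partition of unity at scale $\ell$ gives $\widetilde\chi_Q\beta(\phi/t)=\sum_RF_R$. Here $F_R$ is supported in a cube $R=R'\times R''$ of side $2\ell$, and the cubes have bounded overlap. We keep only those with $F_R\neq0$. They lie well inside $3Q$.

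Each such $R$ contains a point where $|\phi|\leq t$. Moving from it in the direction $\pm v$ by at most $t/s\leq\ell$, we reach a zero of $\phi$. In particular $|\phi|\preceq\ell$ on $R$.

Since $\phi_y\cdot v\geq s$ on the convex set $3Q$, for fixed $x$ the set of $y$ where $|\phi(x,y)|\preceq\ell$ has volume $\preceq\ell$. So each $x$ lies in $R'$ for $\preceq\ell^{-2}$ of the cubes. The same holds for $y$ and $R''$. Since $\ell^{-2}t^{-1/6}=t^{-5/6}$, Lemma \ref{lem:norm}(4) reduces the claim to
\begin{equation}\label{eq:block}
\gn{F_R}\preceq t^{-1/6}.
\end{equation}

\smallskip
\noindent\emph{Step 2: a normal form.} Translate the coordinates so that the zero of $\phi$ found above is the origin. Then
$$\phi=a(x)+b(y)+q_1(x)+q_2(y)+B(x,y)+O(|(x,y)|^3).$$
Here $a,b$ are linear forms of norm at least $s$, the $q_i$ are quadratic forms, and $B$ is bilinear. All coefficients are $\preceq1$.

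The origin belongs to $\Sigma$, so $B$ has rank at most one on $\ker a\times\ker b$. Split $x$ and $y$ orthogonally along these kernels. This gives linear forms $l_1,\dots,l_4$, of norm $\preceq1$, with
$$B(x,y)=l_1(x)l_2(y)+a(x)l_3(y)+l_4(x)b(y).$$
Put $w:=1-l_3(y)-l_4(x)$. For $N_0$ large, $\frac12\leq w\leq\frac32$ on $R$. Multiplying out, we find
$$w\phi=\Psi+\mathcal E,\qquad\Psi:=P_1(x)+P_2(y)+l_1(x)l_2(y),$$
where $P_1=a+q_1-al_4$ and $P_2=b+q_2-bl_3$. The remainder $\mathcal E$ has $C^8$ norm $\preceq1$, and its Taylor polynomial of degree two at the origin vanishes.

\smallskip
\noindent\emph{Step 3: separation of variables.} Write $(x,y)=\ell(X,Y)$. Since $\ell^3=t$, the functions $\mathcal E/t$ and $1/w$ have $C^8$ norm $\preceq1$ in the variables $(X,Y)$ on the rescaled cube. So does the cutoff in $F_R$. Let $\mathcal B(X,Y,\tau)$ be this cutoff times $\beta\big((\tau+\mathcal E/t)/w\big)$. Then
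$$F_R=\mathcal B(X,Y,\Psi/t).$$

The function $\mathcal B$ is supported in a ball of radius $\preceq1$ in $\R^7$ and has $C^8$ norm $\preceq1$. Therefore
$$\int|\widehat{\mathcal B}(\zeta,\zeta',\lambda)|\,(1+|\lambda|)^{1/2}\,d\zeta\,d\zeta'\,d\lambda\preceq1 .$$
By Fourier inversion, $F_R$ is a superposition, with weight $(2\pi)^{-7}\widehat{\mathcal B}$, of the kernels $e^{i\zeta\cdot X}e^{i\zeta'\cdot Y}e^{i\lambda\Psi/t}$.

Up to unimodular factors depending on $x$ or on $y$ alone, each of these kernels equals $e^{i\lambda l_1(x)l_2(y)/t}$. By Lemma \ref{lem:norm}(3), its norm on $R$ is
$$\preceq(1+|\lambda|\ell^2/t)^{1/2}\leq(1+|\lambda|)^{1/2}\,t^{-1/6}.$$
Integrating against $|\widehat{\mathcal B}|$ proves \eqref{eq:block}. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}
The function $f$ is continuous and equals $|H|^2$ on the Voronoi cell of the origin. Its normal derivative has a constant jump across each facet. So, on the torus $\R^N/\Lambda$, the distribution $\Delta f$ is a constant plus a linear combination of the surface measures $\sigma_F$ of the facets $F$. For $\zeta\neq0$ this gives
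$$|\widehat f(\zeta)|\leq C|\zeta|^{-2}\sum_F|\widehat{\sigma_F}(\zeta)| .$$

For a face $F$ of dimension $j\geq1$, let $\zeta_F$ be the orthogonal projection of $\zeta$ onto the direction space of $F$. We claim that
$$|\widehat{\sigma_F}(\zeta)|\leq C\sum_{F_1\subset\dots\subset F_j=F}\ \prod_{i=1}^j(1+|\zeta_{F_i}|)^{-1},$$
where the sum runs over flags of faces with $\dim F_i=i$. This is trivial if $|\zeta_F|\leq1$. Otherwise the divergence theorem bounds $|\widehat{\sigma_F}(\zeta)|$ by $|\zeta_F|^{-1}\sum_{F'}|\widehat{\sigma_{F'}}(\zeta)|$, summed over the facets $F'$ of $F$. The claim follows by induction on $j$.

In orthonormal coordinates adapted to a flag we have $|\zeta_{F_i}|\geq|\zeta_i|$. We sum over the frequencies with $|\zeta|\leq2R$, where $R\geq2$, and compare with an integral. Each flag ending in a facet contributes at most
$$C\int_{[-CR,CR]^N}\prod_{i=1}^{N-1}(1+|\zeta_i|)^{-1}\,d\zeta\leq CR(\log R)^{N-1}.$$
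Hence $\sum_{R\leq|\zeta|\leq2R}|\widehat f(\zeta)|\leq CR^{-1}(\log R)^{N-1}$. Summing over dyadic $R$ completes the proof. \qed

\end{document}
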